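\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\rt}{rt}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EUB}{\mathcal{EU}\cap\mathcal{AL}_{2}}

\begin{document}

\title{Inapproximability of Reset Thresholds for Eulerian Binary Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reset threshold of an automaton is the least length of a word that sends
all its states to one state. Vorel proved that comparing the reset threshold
with a given number is NP-complete for Eulerian automata with two letters. We
prove that, for such automata with $n$ states, it is NP-hard even to distinguish
a reset threshold at most $n^{1+\varepsilon}$ from one at least
$n^{2-\varepsilon}$. Thus approximation within $n^{1-\varepsilon}$ is NP-hard,
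and this exponent is optimal. Unless NP has subexponential algorithms, the same
reduction excludes the ratio $n/\log^{c}n$ for some constant $c$. The latter
bound appears to be new even for unrestricted automata.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

An \emph{automaton} $A=(Q,X,\delta)$ consists of a finite set $Q$ of
\emph{states}, a finite \emph{alphabet} $X$, and a total \emph{transition
function} $\delta:Q\times X\to Q$. We apply $\delta$ also to words and to sets
of states, and $q\xrightarrow{w}q'$ means that $\delta(q,w)=q'$. The letter $n$
stands for the number of states of an input automaton. Logarithms are binary.

A word $w$ with $|\delta(Q,w)|=1$ is a \emph{reset word}, and an automaton that
has one is \emph{synchronizing}. The least length of a reset word is the
\emph{reset threshold} $\rt(A)$. The \v{C}ern\'y Conjecture asserts that
$\rt(A)\le(n-1)^{2}$. For its history and for applications of reset words, see
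the surveys \cite{Szy26,Vol22}.

An algorithm \emph{approximates the reset threshold within} $\alpha(n)$ if it
returns a number between $\rt(A)$ and $\alpha(n)\rt(A)$. Lower bounds for this
task apply also to algorithms that output a short reset word. The following is
known about general automata.
\begin{itemize}
\item \emph{Exact computation.} The problem \textsc{Syn} of deciding whether
$\rt(A)\le d$ is NP-complete \cite{Epp90}. Deciding whether $\rt(A)=d$ is
DP-complete \cite{OU10}.
\item \emph{Approximation algorithms.} For each $j\ge2$, the algorithm of Gerbush
and Heeringa \cite{GH11} achieves the ratio $\lceil(n-1)/(j-1)\rceil$. Over a
fixed alphabet it takes time $n^{O(j)}$.
\item \emph{Hardness of approximation.} After constant \cite{Ber14a} and
logarithmic \cite{Ber14b,GH11} lower bounds, Gawrychowski and Straszak
\cite{GS15} used probabilistically checkable proofs to show that the ratio
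$n^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$, even with two letters.
Ryzhikov and Szyku{\l}a \cite{RS18} extended this to strongly connected
automata.
\end{itemize}
For a class $\mathcal{M}$ of automata and $0<\varepsilon<1/2$, we consider the
following promise problem.

\medskip
\noindent\begin{tabular}{ll}
\multicolumn{2}{l}{\textsc{GapSyn}$_{\varepsilon}(\mathcal{M})$}\\
Input: & a synchronizing automaton $A\in\mathcal{M}$ with $n\ge2$ states\\
Output: & yes if $\rt(A)\le n^{1+\varepsilon}$, no if $\rt(A)\ge n^{2-\varepsilon}$
\end{tabular}
\medskip

We call $A$ \emph{Eulerian} if every state is entered by exactly $|X|$
transitions, and \emph{binary} if $|X|=2$. As in \cite{Vor17}, these two classes
are written $\mathcal{EU}$ and $\mathcal{AL}_{2}$. Kari \cite{Kar03} proved that
$\rt(A)\le n^{2}-3n+3$ for synchronizing Eulerian automata. Martyugin
\cite{Mar12} showed that \textsc{Syn} is NP-complete for Eulerian automata with
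three letters and conjectured the same for two letters. Vorel \cite{Vor17} proved
the conjecture. We know of no earlier inapproximability result for Eulerian
automata over any alphabet. We strengthen Vorel's theorem as follows.

\begin{thm}\label{thm:np}
\textsc{GapSyn}$_{\varepsilon}(\EUB)$ is NP-hard for every $0<\varepsilon<1/2$.
Consequently, for every $\varepsilon>0$ it is NP-hard to approximate the reset
threshold of Eulerian binary automata within $n^{1-\varepsilon}$.
\end{thm}

Let $\mathrm{SUBEXP}$ denote the class of languages that are decidable, for every
$\varepsilon>0$, in deterministic time $O(2^{|x|^{\varepsilon}})$ on inputs $x$.
The range of ratios in Theorem \ref{thm:np} is the best possible. Indeed, the
algorithm of \cite{GH11} achieves a ratio $n/g(n)$ with $g(n)=n^{o(1)}$ in time
$2^{n^{o(1)}}$, so no such ratio is NP-hard unless
$\mathrm{NP}\subseteq\mathrm{SUBEXP}$. Our reduction still applies to these ratios
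if it is allowed superpolynomial time.

\begin{thm}\label{thm:fine}
Suppose that a polynomial-time algorithm approximates the reset threshold of
Eulerian binary automata within $\alpha(n)$.
\begin{enumerate}
\item If $\alpha(n)=n/2^{(\log n)^{\varepsilon}}$ for some $0<\varepsilon<1$,
then every problem in NP is decidable in quasi-polynomial time.
\item If $\alpha(n)=n/\log^{c}n$ for some $c>2$, then \textsc{3-SAT} with $m$
clauses is decidable in time $2^{O(m^{2/c})}$.
\end{enumerate}
In particular, unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$, there is a constant
$c$ such that no polynomial-time algorithm achieves the ratio $n/\log^{c}n$.
\end{thm}

Here the ratios need to hold only for large $n$. Theorem \ref{thm:fine} holds a
fortiori for unrestricted automata, where the best bound known to us was that of
\cite{GS15}. It determines the best polynomial-time ratio up to a polylogarithmic
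factor. We do not remove this factor: whether some ratio $o(n)$ is achievable
remains open.

\section{Main Result}

\subsection{Proof Outline}

Both theorems are derived from one reduction.

\begin{thm}\label{thm:main}
There are a constant $C\ge1$ and a deterministic algorithm with the following
properties. Given a formula $\phi$ in 3-CNF with $m$ clauses and an integer
$\ell$ with $2^{\ell}\ge Cm$, the algorithm runs in time $2^{O(\ell)}$. It outputs
a synchronizing Eulerian binary automaton $B$ with $n$ states, where
$2^{\ell}\le n\le Cm2^{\ell}$, such that
\begin{align}
\phi\text{ is satisfiable} &\ \Rightarrow\ \rt(B)\le Cn(m+\log n),\label{eq:yes}\\
\phi\text{ is unsatisfiable} &\ \Rightarrow\ \rt(B)\ge\frac{n^{2}}{Cm}.\label{eq:no}
\end{align}
\end{thm}

We first build an Eulerian automaton $A$ with $108$ letters and then convert it
to a binary one. As in \cite{GS15}, many active states run many tests on the same
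input word, and for an unsatisfiable formula only a few of the tests can succeed
together. In \cite{GS15} a failed test returns to its initial state. The initial
states then have too many incoming transitions and the later states too few.
Transitions added to restore the balance would be shortcuts to the end of a test.
Our construction avoids this by the following means.
\begin{itemize}
\item The states lie on two parallel cyclic \emph{tracks}. An active state that
passes its test changes track. Two active states at the same position merge only
if \emph{exactly one} of them passes. Letters that put \emph{both} of them into
the middle of a test are therefore harmless, and such letters suffice to make $A$
Eulerian.
\item A test lasts one revolution around the track. During it, the active state
reads many proposed assignments and checks one parity of each, with three values
of memory. The parities are scheduled so that any sufficiently large set of
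simultaneous tests checks nearly all parities of some single assignment.
\item All positions are active at once. The position serves both as the clock of
a test and as its identity, so a constant fraction of all states has to be merged.
\end{itemize}
No PCP theorem is needed. Obtaining inapproximability from a verifier that has
little memory and reads a long proof once goes back to Condon \cite{Con93}.

\subsection{Parity Checks and Their Schedule}

Fix $\ell$ and
\[
\phi=\bigwedge_{i=1}^{m}(\lambda_{i,1}\vee\lambda_{i,2}\vee\lambda_{i,3}).
\]
Put $k=m+2$ and $\Gamma=\{0,1\}^{3}\setminus\{000\}$. A \emph{block} is a word
$y=y_{0}y_{1}\dots y_{m}\in\Gamma^{k-1}$. For $i\ge1$, the letter $y_{i}$ proposes
truth values for the three literals of the $i$-th clause. The letter $y_{0}$ is
auxiliary.

We use the existence of explicit asymptotically good linear codes, due to Justesen
\cite{Jus72}, in the following form. There is a constant $\eta_{0}\in(0,1]$ such
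that for every $d\ge1$ one can compute, in time polynomial in $d$, a linear map
$E:\FF_{2}^{d}\to\FF_{2}^{d'}$ with $d'=O(d)$ for which $E(z)$ has at least
$\eta_{0}d'$ ones whenever $z\ne0$. Put $\eta=\eta_{0}/4$.

\begin{lem}\label{lem:checks}
In time polynomial in $m$ one can compute a power of two $F=O(m)$ and vectors
$u_{i}(x)\in\FF_{2}^{F}$, for $0\le i\le m$ and $x\in\Gamma$, such that
\[
\sigma(y)=\sum_{i=0}^{m}u_{i}(y_{i})
\]
has the following properties.
\begin{enumerate}
\item If $\phi$ is satisfiable, then $\sigma(y)=0$ for some block $y$.
\item If $\sigma(y)$ has fewer than $\eta F$ ones for some block $y$, then $\phi$
is satisfiable.
\item For each coordinate $j$ there is a block $y$ with $\sigma(y)_{j}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A block proposes a truth value for each of the $3m$ occurrences of literals, and
hence a value of the underlying variable at that occurrence. Define
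$e(y)\in\FF_{2}^{3m}$ as follows. The coordinate of an occurrence is the sum of
the value proposed for its variable there and the value proposed at the first
occurrence of that variable. Each of the two summands depends on a single letter
of $y$, so we can write $e(y)=\sum_{i=1}^{m}e_{i}(y_{i})$. We have $e(y)=0$
exactly when the proposals are consistent. Since $000\notin\Gamma$, such a block
exists if and only if $\phi$ is satisfiable.

Take $E$ for $d=3m$, and let $F$ be the power of two with $2d'\le F<4d'$. For
$i\ge1$ let $u_{i}(x)$ be $E(e_{i}(x))$ padded with zeros to length $F$. Let
$u_{0}(111)$ be the all-ones vector, and let $u_{0}(x)=0$ for $x\ne111$.

For the first claim, take $e(y)=0$ and $y_{0}\ne111$. The third claim holds
because the choice of $y_{0}$ can flip any given coordinate. For the second,
suppose that $\sigma(y)$ has fewer than $\eta F$ ones. Then $y_{0}\ne111$, since
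otherwise the padding alone would contribute $F-d'\ge F/2$ ones. So $E(e(y))$ has
fewer than $\eta F<\eta_{0}d'$ ones, and $e(y)=0$.
\end{proof}

We choose $C$ so large that $F\le Cm\le2^{\ell}$, and we put
\[
R=2^{\ell}-1,\qquad f=\lceil F/\eta\rceil=O(m).
\]
The order in which the coordinates are checked is given by a standard
maximum-length shift-register sequence.

\begin{lem}\label{lem:schedule}
In time $2^{O(\ell)}$ one can compute a map $h:\ZZ_{R}\to\{1,\dots,F\}$ such that
for each $D\subseteq\ZZ_{R}$ with $|D|=f$ there is $r\in\ZZ_{R}$ with
\[
\bigl|\{h(r-s)\mid s\in D\}\bigr|>(1-\eta)F.
\]
\end{lem}

\begin{proof}
Construct the field with $2^{\ell}$ elements and a generator $\omega$ of its
multiplicative group by exhaustive search. Identify $\{1,\dots,F\}$ with
$\FF_{2}^{\log F}$, let $L$ be a surjective $\FF_{2}$-linear map from the field
onto this space, and put $h(r)=L(\omega^{r})$.

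Let $s\ne s'$ be elements of $\ZZ_{R}$. We have $h(r-s)=h(r-s')$ if and only if
$\omega^{r}(\omega^{-s}-\omega^{-s'})\in\ker L$. As $r$ varies, this element runs
once through all nonzero elements of the field. So the equality holds for exactly
$2^{\ell}/F-1\le R/F$ values of $r$. By averaging, there is an $r$ for which at
most $f+f^{2}/F$ ordered pairs $(s,s')\in D^{2}$ satisfy $h(r-s)=h(r-s')$. By the
Cauchy--Schwarz inequality, the number of distinct values $h(r-s)$ is then at least
\[
\frac{f^{2}}{f+f^{2}/F}=\frac{F}{1+F/f}\ge\frac{F}{1+\eta}>(1-\eta)F.\qedhere
\]
\end{proof}

Integer arguments of $h$ are read modulo $R$.

\subsection{Description of the Automaton $A$}

Let $N=2Rk$ and
\[
Q=\{0,1\}\times\ZZ_{N}\times\{0,1,\bot\}.
\]
A state $(\beta,p,v)$ has \emph{track} $\beta$, \emph{position} $p$ and
\emph{value} $v$. The pair $(\beta,p)$ is its \emph{site}. The values $0,1$ are
elements of $\FF_{2}$, while $\bot$ indicates that no test is running. We write
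positions as
\[
p=rk+i,\qquad 0\le r<2R,\quad 0\le i<k.
\]
There are twelve \emph{basic letters}.
\begin{itemize}
\item Seven \emph{data letters} $x\in\Gamma$ update the parity that is being checked:
\[
(\beta,p,v)\xrightarrow{x}
\begin{cases}
(\beta,\,p+1,\,v+u_{i}(x)_{h(r)}) & \text{if }v\ne\bot\text{ and }i<k-1,\\
(\beta,\,p+1,\,\bot) & \text{otherwise.}
\end{cases}
\]
\item Two \emph{markers} $\#_{\gamma}$, $\gamma\in\{0,1\}$, verify it. For $p\ne N-1$,
\[
(\beta,p,v)\xrightarrow{\#_{\gamma}}
\begin{cases}
(\beta,\,p+1,\,0) & \text{if }v=0\text{ and }i=k-1,\\
(\beta,\,p+1,\,\bot) & \text{otherwise.}
\end{cases}
\]
At the last position, a marker changes the track after a successful test and starts
a new test on track $\gamma$. Putting $\beta'=1-\beta$ if $v=0$ and $\beta'=\beta$
otherwise, we set
\[
(\beta,N-1,v)\xrightarrow{\#_{\gamma}}
\begin{cases}
(\beta',0,0) & \text{if }\beta'=\gamma,\\
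(\beta',0,\bot) & \text{otherwise.}
\end{cases}
\]
\item Two \emph{rotations} $\rho_{\gamma}$, $\gamma\in\{0,1\}$, and one
\emph{exchange} $\tau$ permute the sites and erase all values:
\[
(\beta,p,v)\xrightarrow{\rho_{\gamma}}
\begin{cases}
(\beta,p+1,\bot) & \text{if }\beta=\gamma,\\
(\beta,p,\bot) & \text{otherwise,}
\end{cases}
\]
\[
(\beta,p,v)\xrightarrow{\tau}
\begin{cases}
(1-\beta,p,\bot) & \text{if }p=0,\\
(\beta,p,\bot) & \text{otherwise.}
\end{cases}
\]
\end{itemize}

It remains to balance the incoming transitions. Each basic letter maps exactly
three states to each site. This is clear when the letter acts by a permutation on
sites. The only other case is a marker and a site $(\beta,0)$, where the three
states are $(\beta,N-1,1)$, $(\beta,N-1,\bot)$ and $(1-\beta,N-1,0)$.

Interchanging the names of the two tracks interchanges $\#_{0}$ with $\#_{1}$ and
$\rho_{0}$ with $\rho_{1}$, and it preserves the other basic letters. So the number
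of transitions that enter $(\beta,p,v)$ under basic letters does not depend on
$\beta$. Denote it by $d(p,v)$. We have
\[
d(p,0)+d(p,1)+d(p,\bot)=12\cdot3=36.
\]
For each $p$ we can therefore fix a list $v_{1}(p),\dots,v_{72}(p)$ in which each
value $v$ occurs exactly $36-d(p,v)$ times. We define $72$ \emph{balancing
letters} by
\[
(\beta,p,v)\xrightarrow{g_{j}}(\beta,p,v_{j}(p)).
\]
The alphabet of $A$ consists of the balancing letters and three identical copies of
each basic letter, $108$ letters in all. We do not distinguish between the copies.

\begin{lem}\label{lem:euler}
The automaton $A$ is Eulerian.
\end{lem}

\begin{proof}
The state $(\beta,p,v)$ is entered by $3d(p,v)$ transitions under copies of basic
letters. It is entered by three transitions under each of $36-d(p,v)$ balancing
letters, and by no others. The total is $108$.
\end{proof}

A block $y$ takes $(\beta,rk,0)$ to $(\beta,rk+k-1,\sigma(y)_{h(r)})$. Accordingly,
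we call a word \emph{successful} if it has the form
\begin{equation}\label{eq:success}
y^{(0)}\#\,y^{(1)}\#\cdots y^{(2R-1)}\#,\qquad
\sigma(y^{(r)})_{h(r)}=0\ \text{ for all }0\le r<2R,
\end{equation}
where the $y^{(r)}$ are blocks and each $\#$ is one of the two markers. Such a word
has length $N$. If $z$ is successful and all its markers are $\#_{1}$, then
\begin{equation}\label{eq:merge}
(1,0,0)\xrightarrow{z}(0,0,\bot),\qquad(0,0,\bot)\xrightarrow{z}(0,0,\bot).
\end{equation}
States with the value $\bot$ are called \emph{idle}.

\begin{lem}\label{lem:sync}
The automaton $A$ is synchronizing, whether or not $\phi$ is satisfiable.
\end{lem}

\begin{proof}
It suffices to merge an arbitrary pair of states. The letter $\tau$ makes both
idle; suppose that they are still distinct. If they share a track, rotate it until
one of them has position $0$ and apply $\tau$. Now they are on different tracks, and
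rotations take them to $(0,N-1,\bot)$ and $(1,N-1,\bot)$. The letter $\#_{1}$ takes
these to $(0,0,\bot)$ and $(1,0,0)$. A successful word with markers $\#_{1}$ exists
by Lemma \ref{lem:checks}(3), and it merges the two states by (\ref{eq:merge}).
\end{proof}

\subsection{From an Assignment to a Word}

Suppose that $\phi$ is satisfiable. Take a block $y$ with $\sigma(y)=0$ and put
\[
c=(y\#_{1})^{4R},\qquad|c|=2N.
\]

\begin{lem}\label{lem:tools}
\leavevmode
\begin{enumerate}
\item The word $c$ takes $(1,p,\bot)$ to $(0,p,\bot)$ whenever $k$ divides $p$, and
it fixes all other idle states.
\item For each $J\subseteq\ZZ_{N}$ there is a word $\tau_{J}$ of length at most $3N$
that interchanges $(0,p,\bot)$ with $(1,p,\bot)$ for all $p\in J$ and fixes all
other idle states.
\end{enumerate}
\end{lem}

\begin{proof}
\leavevmode
\begin{enumerate}
\item Apply $c$ to $(\beta,p,\bot)$. Each letter advances the position by one, so the
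final position is $p$. If $k$ does not divide $p$, no marker is read at position
$N-1$, so the state stays idle and keeps its track.

Let $k$ divide $p$, where $0\le p<N$. The first $N-p$ letters end with a marker. They
lead to $(1,0,0)$ if $\beta=1$ and to $(0,0,\bot)$ if $\beta=0$. The next $N$ letters
form the successful word $(y\#_{1})^{2R}$, which leads to $(0,0,\bot)$ by
(\ref{eq:merge}). The last $p$ letters lead to $(0,p,\bot)$.
\item The word $(\rho_{0}\rho_{1})^{N}$ fixes all idle states. For each $p\in J$,
insert $\tau$ after the $j$-th copy of $\rho_{0}\rho_{1}$, where $1\le j\le N$ and
$p+j\equiv0\pmod N$. The states that have position $0$ at this moment are exactly
those that started at position $p$.\qedhere
\end{enumerate}
\end{proof}

\begin{lem}\label{lem:upper}
If $\phi$ is satisfiable, then $\rt(A)\le6N(k+\ell+2)$.
\end{lem}

\begin{proof}
For $1\le a\le2R$ let
\[
K_{a}=\{(0,jk,\bot)\mid0\le j<a\}.
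\]
The word $z=(c\rho_{1})^{k}$ fixes the idle states on track $0$. It takes each idle
state on track $1$ into $K_{2R}$, because the position of that state is divisible by
$k$ before one of the $k$ applications of $c$. Hence the word
$\tau\,z\,\tau_{\ZZ_{N}}\,z$ maps $Q$ into $K_{2R}$. Its length is at most
$1+2k(2N+1)+3N$.

Next, let $a\ge2$, $b=\lceil a/2\rceil$ and $J=\{jk\mid b\le j<a\}$. The word
\[
\tau_{J}\,\rho_{1}^{N-bk}\,c
\]
fixes the states of $K_{b}$ and takes $(0,jk,\bot)$ to $(0,(j-b)k,\bot)$ for
$b\le j<a$. So it maps $K_{a}$ into $K_{b}$, and its length is at most $6N$. Since
$2R<2^{\ell+1}$, at most $\ell+1$ such words lead from $K_{2R}$ to the singleton
$K_{1}$. The total length is at most
\[
1+2k(2N+1)+3N+6N(\ell+1)\le6N(k+\ell+2).\qedhere
\]
\end{proof}

\subsection{From a Word to an Assignment}

Now let $w=w_{1}w_{2}\dots w_{|w|}$ be any reset word of $A$. Call a set of states
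\emph{full} if it contains exactly one state at each site. We define full sets
$G_{0},\dots,G_{|w|}$, beginning with the set $G_{0}$ of all $2N$ idle states.

Given $G_{t-1}$, call the time $t$ \emph{critical} if $w_{t}$ is a marker and exactly
one of the two states of $G_{t-1}$ at position $N-1$ has the value $0$.
\begin{itemize}
\item If $t$ is not critical, then $w_{t}$ sends the states of $G_{t-1}$ to pairwise
distinct sites. We put $G_{t}=\delta(G_{t-1},w_{t})$.
\item If $t$ is critical and $w_{t}=\#_{\gamma}$, then the two states at position
$N-1$ are both sent to the same one of $(\gamma,0,0)$ and $(1-\gamma,0,\bot)$. The
remaining states of $G_{t-1}$ go bijectively to the sites with nonzero positions. We
put
\[
G_{t}=\delta(G_{t-1},w_{t})\cup\{(\gamma,0,0),\,(1-\gamma,0,\bot)\}.
\]
\end{itemize}

\begin{lem}\label{lem:many}
There are at least $2N-1$ critical times.
\end{lem}

\begin{proof}
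Let $S_{t}=\delta(G_{0},w_{1}\dots w_{t})$. By induction, $S_{t}\subseteq G_{t}$. The
letter $w_{t}$ is injective on $G_{t-1}$ unless $t$ is critical, and then it merges just
one pair. So $|S_{t}|$ drops only at critical times, and by at most one. Finally,
$|S_{0}|=2N$ and $|S_{|w|}|=1$.
\end{proof}

The next lemma shows that the balancing letters provide no shortcut.

\begin{lem}\label{lem:trace}
If $t$ is critical, then $t>N$ and the factor $w_{t-N+1}\dots w_{t}$ is successful.
\end{lem}

\begin{proof}
Say that a position $p$ is \emph{split} at time $s$ if the two states of $G_{s}$ at
position $p$ have different values. No position is split at time $0$. No position is
split just after a rotation, an exchange or a balancing letter, since after these
letters the value depends only on the position. At positions other than $N-1$, data
letters and markers act in the same way on both tracks. This gives the first of the
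following facts; the second is read from the transitions at position $N-1$.
\begin{enumerate}
\item If $p\ge1$ is split at time $s$, then $s\ge1$, the letter $w_{s}$ is a data letter
or a marker, and $p-1$ is split at time $s-1$.
\item If $0$ is split at time $s$, then $s\ge1$, the letter $w_{s}$ is a marker, and the
two values at position $0$ are $0$ and $\bot$.
\end{enumerate}
As $t$ is critical, position $N-1$ is split at time $t-1$. We apply the first fact $N-1$
times and then the second. It follows that $t-N\ge1$, that $w_{t-N+1}\dots w_{t-1}$
consists of data letters and markers, and that the two states of $G_{t-N}$ at position
$0$ have the values $0$ and $\bot$.

The factor $w_{t-N+1}\dots w_{t-1}$ takes these two states to the two states of $G_{t-1}$
at position $N-1$. Before that position is passed, neither a data letter nor a marker
changes the value $\bot$. So the state that starts with $\bot$ ends with $\bot$. The other
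one must end with $0$, and hence it never has the value $\bot$.

By the definition of the transitions, this second state reads a data letter at each
position $rk+i$ with $i<k-1$. At each position $rk+k-1<N-1$ it has the value $0$ and reads
a marker. The same is true at position $N-1$, because $t$ is critical. Thus it begins its
$r$-th block $y^{(r)}$ with the value $0$ and ends it with the value
$\sigma(y^{(r)})_{h(r)}=0$. This is (\ref{eq:success}).
\end{proof}

\begin{lem}\label{lem:dense}
If some $N/2$ consecutive times include $f$ critical ones, then $\phi$ is satisfiable.
\end{lem}

\begin{proof}
Let these critical times be $t_{1}<\dots<t_{f}$, and let $z_{j}$ be the successful factor
of $w$ that ends at time $t_{j}$. Since $0\le t_{j}-t_{1}<N/2=Rk$, the marker $w_{t_{1}}$
lies within $z_{j}$. The markers of $z_{j}$ occur exactly at distances divisible by $k$
from its end, so
\[
t_{j}=t_{1}+s_{j}k,\qquad0=s_{1}<s_{2}<\dots<s_{f}<R.
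\]
Let $y^{(0)},\dots,y^{(2R-1)}$ be the blocks of $z_{1}$. For $R\le r<2R$, the block
$y^{(r)}$ is also the block with index $r-s_{j}$ in $z_{j}$. Therefore
\[
\sigma(y^{(r)})_{h(r-s_{j})}=0\qquad\text{for all }R\le r<2R\text{ and }1\le j\le f.
\]
These indices $r$ represent all residues modulo $R$. By Lemma \ref{lem:schedule} with
$D=\{s_{1},\dots,s_{f}\}$, one of the vectors $\sigma(y^{(r)})$ has more than $(1-\eta)F$
zeros. So $\phi$ is satisfiable by Lemma \ref{lem:checks}(2).
\end{proof}

\begin{lem}\label{lem:lower}
If $\phi$ is unsatisfiable, then $\rt(A)\ge N^{2}/(2f)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:trace}, all critical times lie in $\{N+1,\dots,|w|\}$. This set is covered
by at most $2|w|/N$ intervals of $N/2$ consecutive times. By Lemma \ref{lem:dense}, each
interval contains fewer than $f$ critical times. Lemma \ref{lem:many} now gives
\[
N\le2N-1\le2f|w|/N.\qedhere
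\]
\end{proof}

\subsection{From Many Letters to Two}

Encoding letters by binary words is a standard step, see e.g.\ \cite{Ber14b}. The following
version preserves the Eulerian property.

\begin{lem}\label{lem:binary}
Let $A=(Q,X,\delta)$ be any synchronizing Eulerian automaton with $|X|=2^{e}$, $e\ge1$. In
polynomial time one can construct a synchronizing Eulerian binary automaton $B$ with
$(e+2)2^{e}|Q|$ states such that
\[
\rt(A)\le\rt(B)\le(e+1)(\rt(A)+2).
\]
\end{lem}

\begin{proof}
Identify $X$ with $\{a,b\}^{e}$. For each state of $A$, index its $|X|$ incoming transitions
by the elements of $X$. This gives a permutation $\pi$ of $Q\times X$ such that the first
component of $\pi(q,x)$ is $\delta(q,x)$.

The states of $B$ are triples $(q,x,i)$ with $q\in Q$, a \emph{register}
$x=x_{1}\dots x_{e}\in X$, and a \emph{clock} $i\in\{0,1,\dots,e\}\cup\{*\}$. For
$z\in\{a,b\}$, the transitions are
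\begin{align*}
(q,x,i)&\xrightarrow{a}(q,x,1) && \text{for }i\in\{0,*\},\\
(q,x,i)&\xrightarrow{b}(q,x,*) && \text{for }i\in\{0,*\},\\
(q,x,i)&\xrightarrow{z}(q,\,x_{2}\dots x_{e}z,\,i+1) && \text{for }1\le i<e,\\
(q,x,e)&\xrightarrow{z}(\pi(q,\,x_{2}\dots x_{e}z),\,0).
\end{align*}
A state with clock $1$ or $*$ is entered once from clock $0$ and once from clock $*$. For any
other state, the incoming transition is determined except for the discarded symbol $x_{1}$,
which has two possible values. For clock $0$ this uses that $\pi$ is a permutation. So $B$ is
Eulerian.

The word $b^{e}$ takes every clock into $\{0,*\}$. For $i\in\{0,*\}$ and $x'\in X$ we have
\[
(q,x,i)\xrightarrow{ax'}(\pi(q,x'),0),
\]
and the result does not depend on $x$. If $x^{(1)}\dots x^{(d)}$ is a reset word of $A$, then
$b^{e}\,ax^{(1)}\cdots ax^{(d)}$ therefore makes all first components equal and all clocks
zero. One more factor $ax'$ makes the registers equal too. This proves the upper bound.

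For the lower bound, apply a reset word $w$ of $B$ to the states $(q,a^{e},0)$, $q\in Q$. Their
clocks always agree. Whenever $\pi$ is applied, its second argument consists of the last $e$
input letters, so it does not depend on $q$. Hence $w$ acts on the first components as a single
word over $X$ of length at most $|w|$, and that word resets $A$.
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The automaton $A$ has $6N$ states. It is Eulerian and synchronizing by Lemmas \ref{lem:euler}
and \ref{lem:sync}. Add $20$ letters that act as the identity; this changes neither these
properties nor the reset threshold. Lemma \ref{lem:binary} with $e=7$ gives an automaton $B$ with
\[
n=9\cdot128\cdot6N,\qquad N=2(2^{\ell}-1)(m+2).
\]
So $2^{\ell}\le n=O(m2^{\ell})$, and the whole construction takes time $2^{O(\ell)}$. If $\phi$
is satisfiable, Lemma \ref{lem:upper} gives
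\[
\rt(B)\le8\bigl(6N(k+\ell+2)+2\bigr)=O\bigl(n(m+\log n)\bigr).
\]
Otherwise Lemma \ref{lem:lower} gives $\rt(B)\ge N^{2}/(2f)=\Omega(n^{2}/m)$. All implied
constants are absolute, so a sufficiently large $C$ satisfies the theorem.
\end{proof}

In the last two proofs we may assume that $m$ is large, by repeating clauses.

\begin{proof}[Proof of Theorem \ref{thm:np}]
Without loss of generality $\varepsilon$ is rational. Take
$\ell=\lceil(2/\varepsilon)\log(Cm)\rceil$, so that the reduction runs in time polynomial in $m$.
Then $Cm\le n^{\varepsilon/2}$, and for large $m$ also $C(m+\log n)\le n^{\varepsilon}$. Thus
(\ref{eq:yes}) gives $\rt(B)\le n^{1+\varepsilon}$ and (\ref{eq:no}) gives
$\rt(B)\ge n^{2-\varepsilon}$. Finally, for $0<\varepsilon<1$, an approximation within
$n^{1-\varepsilon}$ solves \textsc{GapSyn}$_{\varepsilon/3}(\EUB)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
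Decreasing $\varepsilon$ or increasing $\ell$ by a constant factor does no harm, so we ignore
questions of rounding. In the first case take
$\ell=\lceil(3\log(Cm))^{1/\varepsilon}\rceil$, and in the second take
$\ell=\lceil2Cm^{2/c}\rceil$. In both cases $2^{\ell}\ge Cm$ and $\ell\le\log n\le m$ for large
$m$. The quotient of the bounds in (\ref{eq:no}) and (\ref{eq:yes}) is therefore at least
\[
\frac{n}{2C^{2}m^{2}}.
\]
This exceeds $\alpha(n)$, because $2^{(\log n)^{\varepsilon}}\ge(Cm)^{3}$ in the first case and
$\log^{c}n\ge4C^{2}m^{2}$ in the second. So the approximation algorithm, applied to $B$, decides
whether $\phi$ is satisfiable. The total time is $2^{O(\ell)}$, which is
$2^{O((\log m)^{1/\varepsilon})}$ or $2^{O(m^{2/c})}$ respectively. Both claims follow, the first
by the NP-completeness of \textsc{3-SAT}.

If the ratio $n/\log^{c}n$ is achievable in polynomial time for every $c$, the second claim puts
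\textsc{3-SAT} in $\mathrm{SUBEXP}$. This class is closed under polynomial reductions, so
$\mathrm{NP}\subseteq\mathrm{SUBEXP}$.
\end{proof}

\end{document}
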